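# Sharp Variance and the Gaussian Threshold for First-Passage Percolation on Spread-Out Cycle Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join two vertices of the cycle of size $n$ when their distance is at most $\ell$, and give the edges i.i.d. weights with law $\mathrm{Exp}(1)^{1/\theta}$. Let $T_n$ be the passage time between two vertices at distance of order $n$. Dey and Kim proved a central limit theorem for $T_n$ when $\ell$ is at most about $n^{1/4}$, and conjectured that it holds for all $\ell\ll n/\log n$. We prove that, throughout the range $1\ll\ell<n/2$,
$$\operatorname{Var}(T_n)\asymp \ell^{-2/\theta}\Big(1+\frac{n}{\ell(\log\ell)^3}\Big),$$
and that the central limit theorem holds if and only if $\ell\ll n/(\log n)^3$. Thus the conjecture is true up to this threshold and false beyond it. We also find the Brunet–Derrida correction to the mean, including its $3\log\log\ell$ term, and the first-order constant in the crossover window $\ell\asymp n/\log n$.

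## 1. Introduction

### 1.1. The model

For an integer $\ell<n/2$, the $\ell$-spread-out cycle has vertex set $\mathbb Z/n\mathbb Z$ and an edge between any two vertices at distance at most $\ell$. The spread-out line and its segments are defined in the same way on $\mathbb Z$. We work in the setting of Dey and Kim [DK26b].

**Assumption 1.1.** The edge weights $\omega_e$ are independent, with $\mathbb P(\omega_e>s)=e^{-s^\theta}$ for a fixed $\theta>0$.

Fix integers $\mathsf u_n$ with $\mathsf u_n/n\to\mathsf u\in(0,1/2)$. The first-passage time $T_n$ is the smallest total weight of a path from $0$ to $\mathsf u_n$. We rescale time and space by setting
$$\mathfrak a_\ell:=\big((2\ell-1)\Gamma(\theta+1)\big)^{1/\theta},\qquad \mathsf T_n:=\mathfrak a_\ell T_n,\qquad L:=\mathsf u_n/\ell,\qquad K:=\log\ell .$$

### 1.2. Main results

Let $\varphi(\beta):=(\sinh\beta)/\beta$ and $\mathsf v^\star:=\inf_{\beta>0}\varphi(\beta)^{1/\theta}/\beta$. The infimum is attained at the solution $\beta_{\mathsf c}$ of $\beta\coth\beta=1+\theta$.

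The main theorem of [DK26b] concerns $1\ll\ell\ll n$. With $\vartheta=\max\{1,1/\theta\}$, it states that $\mathbb E\mathsf T_n\sim L/\mathsf v^\star$ when $L\gg K$, that
$$c\,(1+L/\ell)\le\operatorname{Var}(\mathsf T_n)\le CLK^{2\vartheta},$$
and that $T_n$ is asymptotically Gaussian when $\ell\ll n^{1/4}(\log n)^{-3\vartheta/2}$. We sharpen all three statements. Put
$$\sigma^2:=\theta+\beta_{\mathsf c}^2(\log\varphi)''(\beta_{\mathsf c})=\beta_{\mathsf c}^2-\theta(1+\theta),\qquad A_*:=K+3\log K .$$

**Theorem 1.2.** *Under Assumption 1.1, there are $\ell_0$ and $C$, depending only on $\theta$ and $\mathsf u$, such that the following hold for all large $n$ and all $\ell_0\le\ell<n/2$.*

*a) If $L\ge20K^2$, then*
$$\Big|\mathbb E\mathsf T_n-\frac{L}{\mathsf v^\star}\Big(1+\frac{\pi^2\sigma^2}{2\theta A_*^2}\Big)-\frac{A_*}{\beta_{\mathsf c}\mathsf v^\star}\Big|\le C\Big(1+\frac L{K^3}\Big).$$
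*If $L\le 20K^2$, then*
$$\Big|\mathbb E\mathsf T_n-\sup_{\beta\ge0}\frac{K+\beta L}{\varphi(\beta)^{1/\theta}}\Big|\le C\log K .$$

*b) We have*
$$C^{-1}\Big(1+\frac L{K^3}\Big)\le\operatorname{Var}(\mathsf T_n)\le C\Big(1+\frac L{K^3}\Big).$$

*c) Let $\ell=\ell_n\to\infty$. Then*
$$\frac{T_n-\mathbb ET_n}{\sqrt{\operatorname{Var}(T_n)}}\Rightarrow \mathrm N(0,1)\quad\text{if and only if}\quad \ell\ll\frac n{(\log n)^3}.$$

Parts a) and b) immediately give the constant left open in [DK26b, Theorem 1.7].

**Corollary 1.3 (Crossover constant).** *If $\ell\log n/n\to\alpha\in(0,\infty)$, then*
$$\frac{\mathsf T_n}{\log n}\to\sup_{\beta\ge0}\frac{1+\beta\mathsf u/\alpha}{\varphi(\beta)^{1/\theta}}\quad\text{in }L^2 .$$

**Remark 1.4 (The conjectures of Dey and Kim).** Part b) confirms the prediction $\operatorname{Var}(T_n)=n\ell^{-1-2/\theta+o(1)}$ of [DK26b, Remark 1.3]. It also accounts for the slow decay of $\ell^3\operatorname{Var}(T_n)/n$ in their simulations with $\theta=1$: asymptotically, that ratio has order $(\log\ell)^{-3}$. Part c) shows that the central limit theorem conjectured in [DK26b, Remark 1.4 and Section 9] fails when $cn/(\log n)^3\le\ell\ll n/\log n$. The mean and the fluctuations therefore change behavior at different values of $\ell$.

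### 1.3. Roadmap for the proofs

An exponential tilt turns the cost of a path, measured against a linear function of its displacement, into a random walk. The relevant paths keep this walk in a strip of width about $A_*$.

The main step is Proposition 3.1. It concerns a block of length between $20K^2\ell$ and a small multiple of $K^3\ell$, with *arbitrary* arrival times prescribed at its two ends. Up to an error of order one, the optimal crossing value is the sum of two explicit terms, one for each end.

It follows that passage times are additive in law up to bounded errors, which gives the variance upper bound. For the lower bound, we show that each block of length of order $K^3\ell$ produces a large advance with positive probability. Additivity then gives the central limit theorem when $L\gg K^3$. When $L=O(K^3)$, the variance is bounded, and a thinning argument shows that the lower tail is too heavy to be Gaussian.

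### 1.4. Literature review

a) **Spread-out graphs.** Fixed $\ell$ is treated in [DK26a]. Besides the results above, [DK26b] proves an extreme-value limit when $\ell/n$ has a limit in $(0,1/2)$. This is extended in [DK26c] to kernels with a uniform spectral gap, a condition that excludes $\ell\ll n$. The passage from approximate additivity to a Gaussian limit follows the scheme of [CD13, DK26b].

b) **Fronts with selection.** Brunet and Derrida [BD97] predicted a speed correction of order $(\log N)^{-2}$ for fronts with $N$ particles. Bérard and Gouéré [BG10] proved it for branching random walk with selection. Brunet, Derrida, Mueller and Munier [BDMM06] predicted the effective width $\log N+3\log\log N$ and a diffusion constant of order $(\log N)^{-3}$. For branching Brownian motion with absorption or selection, the time scale $(\log N)^3$ was established in [BBS13, Mai16]. Our choice of $A_*$ and our use of sine test functions come from these works. The logarithmic bend in our barriers reflects Bramson's correction [Bra78].

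c) **Light paths in the complete graph.** Moment methods for paths confined to a strip appear in [Din13, MW13, DSW15, AH25]. The closest to ours is that of Ding, Sun and Wilson [DSW15] for minimum mean-weight cycles. We take from it the idea of restricting local times near the barriers in the second moment. Several path decompositions in Appendix A parallel their Section 3. Here we must also handle a spatial coordinate and arbitrary boundary data.

### 1.5. Notations

Constants $c,C>0$ depend only on $\theta$, $\mathsf u$ and explicitly fixed parameters, and $\ell$ is always large. We write $\overline Y=Y-\mathbb EY$, and $\mathcal W_p(Y,Y')$ for the $L^p$ Wasserstein distance between the laws of $Y$ and $Y'$. Rescaled passage times on the line and on a segment are denoted by $\mathsf T_{\mathbb Z}$ and $\mathsf T_{[a,b]}$.

### 1.6. Organization of the paper

Section 2 introduces the tilted walk and the moment tools. Section 3 proves the block estimate. Sections 4 and 5 treat $L\ge20K^2$ and $L\le20K^2$, and Section 6 completes the proof of Theorem 1.2. Section 7 lists open problems. Appendix A proves the random walk estimates.

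## 2. Preliminary results

### 2.1. Poisson links and the tilted walk

Place on each edge an independent Poisson process of *links*, whose weights have intensity $s^{\theta-1}\mathrm ds/((2\ell-1)\Gamma(\theta))$. The lightest link has the law of $\mathfrak a_\ell\omega_e$, so this multigraph realizes the rescaled passage times. Its law is invariant under *$\epsilon$-thinning*: keep each link with probability $(1-\epsilon)^\theta$, and multiply the remaining weights by $1-\epsilon$.

A *trail* is a walk along distinct links. Its *displacement* $x$ is the sum of its signed edge lengths divided by $\ell$. Given $\beta\ge0$ and $\kappa>0$, a trail of total weight $w$ has *gain* $\beta x-\kappa w$. Define
$$\kappa_0^\theta:=\frac1{2\ell-1}\sum_{1\le|z|\le\ell}e^{\beta z/\ell},\qquad\Lambda:=(\kappa_0/\kappa)^\theta .$$
For bounded $\beta$ we have $\kappa_0=\varphi(\beta)^{1/\theta}(1+O(1/\ell))$.

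Let $\xi_j,\zeta_j$ be independent, with $\mathbb P(\xi_j=z/\ell)\propto e^{\beta z/\ell}$ for $1\le|z|\le\ell$, and $\zeta_j\sim\mathrm{Gamma}(\theta,1)$. Put
$$X_k=\sum_{j\le k}\xi_j,\quad Z_k=\sum_{j\le k}\zeta_j,\quad S_k=\beta X_k-Z_k,\quad\bar\xi=\mathbb E\xi_1,\quad\mu=-\mathbb ES_1=\theta-\beta\bar\xi .$$
The number $\mu$ decreases in $\beta$ and vanishes at $\beta_\ell=\beta_{\mathsf c}+O(1/\ell)$. We always take $\beta\le\beta_\ell$.

Let $\mathcal A$ be a family of trails from a fixed vertex, specified by their successive displacements and weights. On the line or the cycle, the multivariate Mecke formula [LP17] gives
$$\mathbb E\,\#\{\text{trails in }\mathcal A\}=\sum_{k\ge1}\Lambda^k\,\mathbb E\big[e^{-S_k};\ (\xi_j,\zeta_j/\kappa)_{j\le k}\in\mathcal A\big].\tag{2.1}$$
The same sum without the factor $e^{-S_k}$ is called the *mass* of $\mathcal A$. Stopping a trail when its gain first exceeds $M$, we obtain for $\kappa=\kappa_0$
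$$\mathbb P(\text{some trail starting at }v\text{ has gain}>M)\le e^{-M}.\tag{2.2}$$
By symmetry this also holds for trails ending at $v$.

The only inputs from [DK26b] are the following crude bounds, from Proposition 5.7(i) and Lemma 7.11 there. For $p>1$ and $r\ge\ell$,
$$\|\mathsf T_{[0,r]}(0,r)\|_p\le C_p(r/\ell+K),\qquad\|\mathsf T_n\|_p\le C_p(L+K).\tag{2.3}$$

### 2.2. Green function estimates

A *strip* is given by two barrier functions $\underline y\le\overline y$ on the vertices. Write
$$d^-(v,y)=y-\underline y(v),\qquad d^+(v,y)=\overline y(v)-y,\qquad\chi=1+\min\{d^-,d^+\}_+ .$$
Consider a trail with vertices $v_0,\dots,v_k$, started at height $y_0$. Its *height* $y_j$ is $y_0$ plus the gain of its first $j$ links. Put $d_j^\pm=d^\pm(v_j,y_j)$. The trail is *confined* if $d_j^\pm\ge0$ for $0<j<k$. It is *$B$-good* if it is self-avoiding, $d_j^\pm\ge0$ for $0\le j\le k$, and
$$\sum_{j=0}^k\big(e^{-d_j^-/4}+e^{-d_j^+/4}\big)\le B.\tag{2.4}$$

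A trail goes *from $(u,y)$ to $(v,y')$* if $v_0=u$, $y_0=y$, $v_k=v$ and $|y_k-y'|\le1$. On the line, let $G(u,y;v,y')$ be the mass of the confined trails from $(u,y)$ to $(v,y')$. By (2.1), their expected number is within a factor $e$ of $e^{y-y'}G(u,y;v,y')$.

We use two choices of parameters.

**Long-distance parameters.** Take $\beta=\beta_\ell$, and choose $\kappa$ so that
$$\log\Lambda=\frac{\pi^2\sigma^2}{2A_*^2}.\tag{2.5}$$
Then $\mu=0$, $\bar\xi\ge c$ and $\operatorname{Var}S_1=\sigma^2+O(1/\ell)$. Call a trail *regular* if
$$|X_j-X_i-(j-i)\bar\xi|\le\bar\xi(K^2+j-i)/100\quad\text{for all }i<j.$$
A regular trail of displacement $x$ has at most $C(K^2+x_+)$ links and never backtracks by more than $K^2\ell/100$. Moreover,
$$\text{irregular trails of displacement at most }K^3\text{ have mass at most }e^{-cK^2}.\tag{2.6}$$
Indeed, Hoeffding's inequality gives $\Lambda^k\mathbb P(X_k\le K^3)\le e^{-ck}$ for $k\ge CK^3$. For smaller $k$, we have $\Lambda^k\le e^{CK}$, and irregularity has probability at most $2k^2e^{-cK^2}$.

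Let $n_0=\lceil20K^2\ell\rceil$ and $n_1=\lfloor c_0K^3\ell\rfloor$, where $c_0\in(0,1/2)$ is a small constant fixed in Appendix A. A *block* is an interval $[a,b]$ with $n_0\le b-a\le n_1$. Its *windows* are $I_-=[a,a+\ell)$ and $I_+=(b-\ell,b]$, and its *enlargement* is $[a-K^2\ell,b+K^2\ell]$. Put
$$h(r)=\max\{(1+|r|/\ell)^{-3/2},K^{-3}\},\qquad h_\pm(v)=h(\operatorname{dist}(v,I_\pm)).$$
Since $h(r/2)\le Ch(r)$, sums over the enlargement satisfy
$$\sum_wh(u-w)\le C\ell,\qquad\sum_wh(u-w)h(w-v)\le C\ell\,h(u-v).\tag{2.7}$$
For $|M|\le\sqrt K$, let $A=A_*+M$ and use the strip
$$\underline y(v)=\log(K^3h_-(v)),\qquad\overline y(v)=A-\log(K^3h_+(v)).\tag{2.8}$$
It equals $[3\log K,A]$ on $I_-$ and $[0,A-3\log K]$ on $I_+$. At distance at least $K^2\ell$ from both windows it equals $[0,A]$. Note that $e^{A_*}=\ell K^3$.

**Proposition 2.1.** *Use the long-distance parameters and the strip (2.8). Let $u,v$ lie in the enlargement.*

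*(i) For all $y,y'$,*
$$G(u,y;v,y')\le C\ell^{-1}e^{M_+/10}\chi(u,y)\chi(v,y')h(u-v).$$

*(ii) If $M\le0$ and $y,y'\in[0,A]$, then*
$$G(u,y;v,y')\le C(\ell K^3)^{-1}(1+A-y)^3(1+y')^3.$$

*(iii) Let $-\log K\le M\le0$ and $u\in I_-$. Let $v\in I_+$, or let $b-a=n_1$ and $v$ lie in the middle third of the block. Suppose $d^\pm(u,y)\ge5$ and $d^\pm(v,y')\ge5$. Then the regular, $Ce^{|M|/10}$-good trails from $(u,y)$ to $(v,y')$ whose interior vertices lie in $[u+\ell/2,v-\ell/2]$ have mass at least*
$$c\,e^{-|M|/10}(\ell K^3)^{-1}\chi(u,y)\chi(v,y').$$

**Short-distance parameters.** When $L\le20K^2$, take $\kappa=\kappa_0$, and let $\beta\in(0,\beta_\ell)$ solve $K\bar\xi/\mu=\max\{L,\sqrt K\}$. The left side increases from $0$ to $\infty$, so $\beta$ is unique. Put $t=K/\mu$. Then
$$t\bar\xi=\max\{L,\sqrt K\},\qquad\theta t=K+\beta t\bar\xi,\qquad t\asymp K+L,\qquad\beta\asymp\bar\xi .\tag{2.9}$$

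**Proposition 2.2.** *Use the short-distance parameters and the constant strip $[0,A]$, where $|A-K|\le2\sqrt K$. Put $\varrho=K^2/(\ell t^{5/2})$.*

*(i) For $y,y'\in[0,A]$, we have $G(u,y;v,y')\le C\varrho\,(1+A-y)^3(1+y')^3$.*

*(ii) Fix $C_1$. Suppose $|(v-u)/\ell-t\bar\xi|\le C_1\sqrt K$, and $u,v,0,\mathsf u_n$ are distinct modulo $n$. Consider the $C$-good trails from $(u,A-5)$ to $(v,5)$ that stay within distance $C(L+\sqrt K)\ell$ of $u$, and whose projections to the cycle are self-avoiding and avoid $0$ and $\mathsf u_n$. They have mass at least $c\varrho$.*

Both propositions are proved in Appendix A.

### 2.3. A second moment lemma

Fix a strip. Suppose that *entry marks* and *exit marks* form independent Poisson processes of pairs (vertex, height). A *route* consists of an entry mark $(u,y)$, a trail from $(u,y)$ to $(v,z)$, and an exit mark $(v,z)$. Its marks and links are its *elements*.

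Let $\mathcal G$ be a deterministic family of routes whose trails are $B$-good and use only links that are independent of the marks. Let $N$ count the routes of $\mathcal G$ that are present, and assume $\mathbb EN<\infty$. A *piece* is a nonempty string of consecutive elements of a route in $\mathcal G$.

**Lemma 2.3.** *Suppose that, for all $(u,y)$ and $(v,y')$ in the strip, the expected number of pieces is at most*

- *$\varepsilon\,e^{-d^+(u,y)/2-d^-(v,y')/2}$ for pieces without marks from $(u,y)$ to $(v,y')$;*
- *$\mathsf s\,e^{-d^-(v,y')/2}$ for pieces from an entry mark to $(v,y')$;*
- *$\mathsf s'e^{-d^+(u,y)/2}$ for pieces from $(u,y)$ to an exit mark.*

*There is an absolute constant $c>0$ such that, if $\varepsilon B^2\le c$, then*
$$\mathbb P(N=0)\le\exp\Big(-\frac{c\,\mathbb EN}{(1+\mathsf sB)(1+\mathsf s'B)}\Big).$$

*Proof.* We begin with Janson's argument [Jan90]. Add the elements of $\gamma\in\mathcal G$ to the configuration, and let $N_\gamma$ count the routes of $\mathcal G$ that use at least one of them. Put $\Delta=\sup_\gamma\mathbb EN_\gamma$. Both $N$ and $N_\gamma$ are increasing. The Mecke formula and the Harris and Jensen inequalities therefore give
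$$-\frac{\mathrm d}{\mathrm ds}\mathbb Ee^{-sN}\ge\mathbb EN\cdot e^{-s\Delta}\cdot\mathbb Ee^{-sN}.$$
Integrating over $s>0$ yields $\mathbb P(N=0)\le e^{-\mathbb EN/\Delta}$.

To bound $\Delta$, let $\gamma$ have vertices $v_j$ and heights $y_j$. A route counted by $N_\gamma$ alternates between maximal runs of elements of $\gamma$ and pieces made of other elements. Since $\gamma$ is self-avoiding, each run is a segment of $\gamma$, traversed in one of the two directions.

Consider a run without marks, entered at $v_j$ with height $y$ and left at $v_i$ with height $y'$. Weights are positive, so $y'-y\le y_i-y_j$ in either direction. Hence $d^-(v_j,y)+d^+(v_i,y')\ge d_j^-+d_i^+$, and both terms on the left are nonnegative. The factors supplied by the two adjacent pieces thus satisfy
$$e^{-d^-(v_j,y)/2}e^{-d^+(v_i,y')/2}\le e^{-d_j^-/4}e^{-d_i^+/4}e^{-d^-(v_j,y)/4}.$$
Sum over unit intervals for $y$, and then over $i$ and $j$. By (2.4), the run contributes a factor at most $CB^2$.

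A run containing exactly one mark of $\gamma$ has heights within $2$ of those of $\gamma$. It has one free end, so it contributes at most $CB$. A run containing both marks is $\gamma$ itself. Applying the Mecke formula to the other pieces, and summing over the number of runs, gives
$$\Delta\le1+C\big(\mathsf s\mathsf s'B^2+\mathsf sB+\mathsf s'B+\varepsilon B^2\big)\sum_{q\ge0}(C\varepsilon B^2)^q\le C(1+\mathsf sB)(1+\mathsf s'B).\qquad\blacksquare$$

## 3. Crossing a block with arbitrary boundary data

In Sections 3 and 4 we use the long-distance parameters. A *profile* on a window $I$ is a function $f:I\to[-\infty,\infty)$ that is not identically $-\infty$. Its *level* $m(f)$ is defined by
$$\sum_{x\in I}\Psi\big(f(x)-m(f)\big)=1,\qquad\Psi(s):=e^s\big(1+\min\{-s,K+s\}_+\big).$$
The function $\Psi$ is continuous and strictly increasing, with $\Psi(0)=1$. Thus $m(f)$ is well defined, $m(f+s)=m(f)+s$, and
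$$\max f\le m(f)\le\max f+2K.\tag{3.1}$$
If $f$ is finite only at $x$, then $m(f)=f(x)$.

Let $f$ and $g$ be profiles on the windows $I_-$ and $I_+$ of a block. Let $H^{\rm out}(f,g)$ be the supremum of $f(x)+\text{gain}+g(x')$ over all trails in $\mathbb Z$ from some $x\in I_-$ to some $x'\in I_+$. Define $H^{\rm in}(f,g)\le H^{\rm out}(f,g)$ in the same way, using only trails inside the block.

**Proposition 3.1.** *The following hold uniformly over blocks and deterministic profiles.*

*(i) For $p\ge1$, and for $H$ equal to either $H^{\rm in}$ or $H^{\rm out}$,*
$$\|H(f,g)-m(f)-m(g)+A_*\|_p\le C_p .$$

*(ii) Fix $D>0$ and let $b-a=n_1$. With probability at least $c(D)>0$, some trail inside the block goes from a vertex $x\in I_-$ to a vertex $v$ of the middle third, has all earlier vertices to the left of $v$, and satisfies $f(x)+\text{gain}\ge m(f)+D$.*

*Proof.* **Step 1. Upper tail.** Let $1\le M\le\sqrt K$, use the strip (2.8), and normalize so that $m(f)=m(g)=A_*$. We show that
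$$\mathbb P\big(H^{\rm out}(f,g)>A_*+M\big)\le Ce^{-M/2}.\tag{3.2}$$
A trail realizing this event has gain at least $-2K$. If it leaves the enlargement, it is irregular. By (2.1) and (2.6), the expected number of such trails is at most $\ell e^{2K-cK^2}$, so we may ignore them.

Extend $f$ and $g$ by $-\infty$ outside their windows, and define on the enlargement
$$\tilde f=\max\{f,\underline y\},\qquad\tilde z=\min\{A-g,\overline y\}.$$
By (3.1), $\tilde f<\tilde z$ everywhere. Call a trail from $u$ to $v$ *successful* if $\tilde f(u)+\text{gain}\ge\tilde z(v)$. On the event in (3.2) there is a successful trail. Choose one with the fewest links, and start it at height $\tilde f(u)$. It has at least one link. By minimality, $\tilde f(v_j)<y_j<\tilde z(v_j)$ at its interior vertices, so it is confined.

Sum over its final height in unit steps above $\tilde z(v)$. By Proposition 2.1(i), the expected number of confined successful trails is at most
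$$\frac{Ce^{M/10}}\ell\sum_{u,v}e^{\tilde f(u)}\chi(u,\tilde f(u))\;h(u-v)\;e^{-\tilde z(v)}\chi(v,\tilde z(v)).\tag{3.3}$$
The definition of the level gives $\sum_{u\in I_-}e^{f(u)}\chi(u,f(u))\le(1+M)e^{A_*}$. Where $\tilde f=\underline y$, we have $e^{\tilde f}\chi=K^3h_-$. Hence (2.7) gives
$$\sum_ue^{\tilde f(u)}\chi(u,\tilde f(u))h(u-v)\le C(1+M)e^{A_*}h_-(v).$$
Since $h_-=K^{-3}$ on $I_+$, the same argument gives
$$\sum_ve^{-\tilde z(v)}\chi(v,\tilde z(v))h_-(v)\le C(1+M)e^{-M}K^{-3}.$$
So (3.3) is at most $C(1+M)^2e^{-9M/10}$, which proves (3.2).

**Step 2. Construction of marks.** Now let the levels be arbitrary. Let $R_0\le R\le K$, with $R_0$ a large constant, and use the strip (2.8) with $M=-\log R$. Thus $e^A=\ell K^3/R$.

Discard the points $x$ with $f(x)<m(f)-K-1$. They contribute at most $1/e$ to the sum defining $m(f)$. For the remaining points, let $\hat f(x)$ be the image of $f(x)$ under the increasing affine bijection
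$$[m(f)-K-1,\,m(f)]\to[3\log K+5,\,A-5].$$
Its slope is at least $1/2$, and
$$-5\le\hat f(x)-\big(f(x)-m(f)+A\big)\le\log R+6.\tag{3.4}$$
Consequently $\sum_xe^{\hat f(x)-A}\chi(x,\hat f(x))\ge c$.

Orient the links inside $I_-$ by independent fair coins. Choose $w_0\asymp R^{1/\theta}$ so that each ordered pair carries on average $R/\ell$ links of weight at most $w_0$. Each such link from a retained point $x$ to a point $u\in I_-$ with $u\ge a+\ell/2$ creates an entry mark $(u,\hat f(x))$. Symmetrically, links inside $I_+$ create exit marks $(v,A-\hat g(x'))$ with $v\le b-\ell/2$. The intensities $\nu$ and $\nu'$ of the entry and exit marks satisfy
$$\mathcal S:=\int e^{y-A}\chi(u,y)\,\mathrm d\nu\ge cR,\qquad\mathcal S':=\int e^{-z}\chi(v,z)\,\mathrm d\nu'\ge cR.$$

**Step 3. Lower tail.** Let $\mathcal G$ consist of the routes whose trails are as in Proposition 2.1(iii), so that $B=CR^{1/10}$. These trails use no link inside a window, and
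$$\mathbb EN\ge cR^{-11/10}\mathcal S\mathcal S'.$$

We check the hypotheses of Lemma 2.3. Proposition 2.1(ii) gives the first with $\varepsilon=C/R$. By Proposition 2.1(i), the expected number of pieces from an entry mark to $(v,y')$ is at most
$$\frac C\ell\,\mathcal Se^{A-y'}\chi(v,y')h_-(v)=\frac{C\mathcal S}R\,\chi(v,y')e^{-d^-(v,y')}.$$
This also covers pieces consisting of a single mark, because each vertex contributes at most $C\mathcal S/\ell$ to $\mathcal S$. So we may take $\mathsf s=C\mathcal S/R$ and, symmetrically, $\mathsf s'=C\mathcal S'/R$.

For large $R_0$, Lemma 2.3 gives $\mathbb P(N=0)\le\exp(-cR^{7/10})$. Replace the marks of a route by the links that created them, and use (3.4). We obtain
$$\mathbb P\big(H^{\rm in}(f,g)<m(f)+m(g)-A_*-CR^{1/\theta}\big)\le\exp(-cR^{7/10}).\tag{3.5}$$

Let $Q$ be either of the variables in (i). By (3.2) and (3.5), $\mathbb P(|Q|>s)\le Ce^{-s^c}$ for $0\le s\le K^c$. Also $\|Q\|_{2p}\le C_pK^3$, by (3.1) and by (2.3) applied between maximizers of $f$ and $g$. The Cauchy–Schwarz inequality controls the contribution of $\{|Q|>K^c\}$, and (i) follows.

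**Step 4. A large advance.** Take $R=R_0$ and keep the entry marks. As exit marks, use an auxiliary Poisson process with intensity one at $(v,A-5)$ for each $v$ in the middle third. The values of $\varepsilon$, $\mathsf s$ and $B$ are unchanged. Proposition 2.1(i) and (2.7) allow $\mathsf s'=C$. There are of order $\ell K^3$ exit vertices, so Proposition 2.1(iii) gives $\mathbb EN\ge c\mathcal S$.

By Lemma 2.3, a route exists with probability at least $c$. It yields a trail of the shape required in (ii), with $f(x)+\text{gain}\ge m(f)-C$. This trail has at most $CK^3$ links. Its weight is at least $cK^3$, because its displacement is at least $cK^3$ and its gain is $O(K)$.

Apply $\epsilon$-thinning with $\epsilon=D'/K^3$. The trail survives with probability at least $e^{-CD'}$, and its gain then increases by at least $cD'$. Choosing $D'$ large proves (ii). $\blacksquare$

## 4. Long distances: moment control

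Let $H(u)=\beta u/\ell-\kappa\mathsf T_{\mathbb Z}(0,u)$ be the largest gain of a trail from $0$ to $u$ on the line, and put $Y(u)=H(u)+A_*$.

### 4.1. Additivity up to bounded errors

For $a\ge0$ and $x\in[a,a+\ell)$, let $f_a(x)$ be the largest gain of a trail from $0$ to $x$ whose vertices before the last all lie to the left of $a$. The empty trail is allowed. Put $U(a)=m(f_a)$, so that $U(0)=0$. By (2.3) and (3.1), $U(a)$ has all moments. It is measurable with respect to the $\sigma$-field $\mathcal F_a$ generated by the links with an endpoint to the left of $a$.

Given a block $[a,b]\subseteq[0,u]$, define the profile $g$ on $I_+$ symmetrically, using trails that end at $u$. Then $m(g)$ has the law of $U(u-b)$. The profiles $f_a$ and $g$ and the links inside the block are independent. Below, primes and indices on $U$ and $Y$ denote independent copies.

**Lemma 4.1.** *For every block $[a,b]\subseteq[0,u]$,*
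$$\mathcal W_p\big(Y(u),\,U(a)+U'(u-b)\big)\le C_p.\tag{4.1}$$
*Consequently, for $u,u'\ge n_0$,*
$$\mathcal W_p\big(Y(u+u'),\,Y(u)+Y'(u')\big)\le C_p.\tag{4.2}$$

*Proof.* Concatenation gives
$$H(u)\ge H^{\rm in}(f_a,g).\tag{4.3}$$
We claim that $H(u)$ is stochastically dominated by $H^{\rm out}(f_a,g)$, computed in an independent copy of the links. This is the splitting argument of van den Berg and Kesten [BK85], which we recall.

By monotone convergence, we may work on a finite interval and keep only the lightest link on each edge. Cut a self-avoiding path at its first vertex in $[a,\infty)$ and its last vertex in $(-\infty,b]$. On $\{H(u)>s\}$ this gives two outer parts and a middle part that are edge-disjoint and have total gain greater than $s$.

One edge at a time, replace the weight $w$ seen by the middle part with an independent copy $w'$. Given the other weights, the event that such parts exist changes from $\{w\in E_1\cup E_2\}$ to $\{w\in E_1\}\cup\{w'\in E_2\}$, where $E_1,E_2$ are initial intervals of $[0,\infty)$. Its probability cannot decrease. Dropping the disjointness condition at the end proves the claim.

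Thus the quantile function of $H(u)$ lies between those of the two comparison variables. By Proposition 3.1(i), applied conditionally on the profiles, both are within $C_p$ in $L^p(0,1)$ of the quantile function of $m(f_a)+m(g)-A_*$. This proves (4.1).

The block $[u-n_0,u]$ compares $Y(u)$ with $U(u-n_0)$. The block $[u-n_0,u+n_0]$ compares $Y(u+u')$ with $U(u-n_0)+U'(u'-n_0)$. Together these give (4.2). $\blacksquare$

Halve $u$ repeatedly, $j$ times, into integers $u_i\in\{\lfloor u2^{-j}\rfloor,\lceil u2^{-j}\rceil\}$, and suppose that all $u_i\ge n_0$. At generation $r$ we apply (4.2) to $2^r$ independent summands. After centering, the independent coupling errors are orthogonal, so this generation costs $C2^{r/2}$ in $\mathcal W_2$. Therefore
$$\mathcal W_4\Big(Y(u),\sum_iY_i(u_i)\Big)\le C2^j,\qquad\mathcal W_2\Big(\overline Y(u),\sum_i\overline Y_i(u_i)\Big)\le C2^{j/2}.\tag{4.4}$$
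For $n_0\le u\le n_1$, (4.1) with the block $[0,u]$ gives $\|Y(u)\|_4\le C$. For larger $u$, choose $j$ with $u2^{-j}\in(n_1/2,n_1]$. We conclude that
$$\|Y(u)\|_4+\operatorname{Var}Y(u)\le C(1+u/n_1),\qquad u\ge n_0.\tag{4.5}$$

### 4.2. Variance lower bound

**Lemma 4.2.** *We have $\operatorname{Var}Y(u)\ge c\lfloor u/n_1\rfloor$.*

*Proof.* Let $\mathcal M_v=\mathbb E[Y(u)\mid\mathcal F_v]$. Fix a block $[a,b]\subseteq[0,u]$ of length $n_1$, and put $e_b=\mathbb EU(u-b)$. Apply (4.3) and Proposition 3.1(i) to the blocks $[v,b]$. For a constant $C_1$, almost surely,
$$\mathcal M_v\ge U(v)+e_b-C_1,\qquad a\le v\le b-n_0.\tag{4.6}$$
By (4.1), we may also assume $\mathbb E\mathcal M_a\le\mathbb EU(a)+e_b+C_1$. Markov's inequality, applied to the nonnegative difference in (4.6), shows that the $\mathcal F_a$-measurable event
$$\mathcal M_a\le U(a)+e_b+3C_1$$
has probability at least $1/2$.

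Given $\mathcal F_a$, apply Proposition 3.1(ii) to $f_a$ with $D=4C_1+1$. With conditional probability at least $c$, some $v$ in the middle third satisfies $U(v)\ge f_v(v)\ge U(a)+D$. By (4.6),
$$\mathbb P\Big(\max_{a\le v\le b}(\mathcal M_v-\mathcal M_a)\ge1\Big)\ge c/2 .$$
Doob's inequality gives $\mathbb E(\mathcal M_b-\mathcal M_a)^2\ge c/2$. Summing over consecutive blocks proves the lemma. $\blacksquare$

### 4.3. Transfer to the cycle

**Lemma 4.3.** *If $L\ge20K^2$, there is a coupling in which $\|\mathsf T_n-\mathsf T_{\mathbb Z}(0,\mathsf u_n)\|_2\le C$.*

*Proof.* Fix $\epsilon>0$ with $(1+2\epsilon)\mathsf u_n\le n-\mathsf u_n$ for large $n$. Give the two graphs the same links on $J=[-\epsilon\mathsf u_n,(1+\epsilon)\mathsf u_n]$, and put $s_*=(1+\epsilon)\beta L/\kappa_0$.

By (2.2) and reflection, the following holds outside an event of probability $Ce^{-cL}$. In both graphs, every trail starting at $0$ or $\mathsf u_n$, with displacement $x$ and weight $w$, satisfies $\beta|x|-\kappa_0w\le\epsilon\beta L/2$. A path from $0$ to $\mathsf u_n$ that leaves $J$ splits into two parts whose absolute displacements add up to at least $(1+2\epsilon)L$. Its weight is therefore at least $s_*$. Hence the two passage times agree after truncation at $s_*$, outside the exceptional event.

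Both passage times are at most a sum $\Sigma$ of $O(L/K^2)$ independent segment passage times, with lengths in $[n_0,2n_0]$. Proposition 3.1(i), with profiles concentrated at the endpoints, gives
$$\mathbb E\Sigma=(1+O(1/K))\beta L/\kappa_0,\qquad\mathbb E\overline\Sigma^{\,4}\le CL^2.$$
Thus $\mathbb E(\Sigma-s_*)_+^2\le\mathbb E\overline\Sigma^{\,4}/(cL)^2\le C$. Since also $s_*^2e^{-cL}\le C$, the lemma follows. $\blacksquare$

We have $\kappa\mathsf T_{\mathbb Z}(0,\mathsf u_n)=\beta L+A_*-Y(\mathsf u_n)$, and (2.5) gives
$$\frac1\kappa=\frac1{\beta_{\mathsf c}\mathsf v^\star}\Big(1+\frac{\pi^2\sigma^2}{2\theta A_*^2}+O(K^{-4})\Big).$$
So (4.5) and Lemma 4.3 prove Theorem 1.2 a), and the upper bound in b), when $L\ge20K^2$.

## 5. Short distances: moment control

Let $L\le20K^2$ and use the short-distance parameters. Put $\lambda=\lceil\sqrt K/L\rceil$; up to a constant, this is the number of relevant windings around the cycle. Define $A_0$ by $\lambda\varrho\,e^{A_0}=1$. Then $A_0=K+O(\log K)$.

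**Proposition 5.1.** *We have $\|\kappa\mathsf T_n-\beta L-A_0\|_2\le C$.*

*Proof.* **Lower tail.** Let $1\le M\le\sqrt K$, and suppose $\kappa\mathsf T_n\le\beta L+A_0-M$. By reflection, it suffices to bound the probability that some trail from $0$ to $\pm\mathsf u_n$ has displacement $x\ge L$ and gain at least $\beta(x-L)-A_0+M$. Here $x\in\pm L+(n/\ell)\mathbb Z$.

By (2.2), outside an event of probability $Ce^{-M}$, no initial or final part of this trail has gain greater than $M$. Start the trail at height $A_0$. It ends at a height $y'\ge M+\beta(x-L)$, and all its heights lie in $[0,A_0+M]$. By (2.1) and Proposition 2.2(i), the expected number of such trails is at most
$$C\varrho\,e^{A_0}(1+M)^3e^{-M/2}\sum_xe^{-\beta(x-L)/2}.$$
Since $\beta\ge c/\sqrt K$ by (2.9), the sum is at most $C(1+1/(\beta L))\le C\lambda$. Hence
$$\mathbb P(\kappa\mathsf T_n\le\beta L+A_0-M)\le Ce^{-M/4}.$$

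**Upper tail.** Let $R_0\le R\le K$, and use the strip $[0,A]$ with $A=A_0-\log R$. Choose $w_0\asymp R^{1/\theta}$ so that each edge carries on average $R/\ell$ links of weight at most $w_0$. For $v\notin\{0,\mathsf u_n\}$, each such link between $0$ and $v$ creates an entry mark $(v,A-5)$. Each such link between $v$ and $\mathsf u_n$ creates an exit mark $(v,5)$.

Let $\mathcal G$ consist of the routes whose trails are projections of the trails in Proposition 2.2(ii) from a neighbor of $0$ to a neighbor of $\mathsf u_n+jn$, for some $0\le j<\lambda$. By (2.9), their displacements $x$ satisfy $|x-t\bar\xi|\le C\sqrt K$ and $\beta x\le\beta L+C$. Thus
$$\mathbb EN\ge cR^2\lambda\varrho\,e^A=cR.$$

A piece between two given vertices of the cycle has absolute displacement at most $C(L+\sqrt K)$. It therefore has at most $C\lambda$ possible displacements. Proposition 2.2(i) now gives the hypotheses of Lemma 2.3 with $\varepsilon=C/R$ and $\mathsf s,\mathsf s',B\le C$. Pieces consisting of a single mark are covered because $R/\ell\le e^{-A/2}$. We obtain
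$$\mathbb P\big(\kappa\mathsf T_n>\beta L+A_0+CR^{1/\theta}\big)\le e^{-cR}.$$
Deviations larger than $K^c$ are controlled by (2.3) and the Cauchy–Schwarz inequality, as in Proposition 3.1. $\blacksquare$

This gives the upper bound in Theorem 1.2 b), and $\mathbb E\mathsf T_n=F(\beta)+O(\log K)$, where $F(\beta)=(K+\beta L)/\kappa_0(\beta)$.

The derivative $(\log F)'=L/(K+\beta L)-\bar\xi/\theta$ is decreasing, and it vanishes exactly when $K\bar\xi=L\mu$. If $L\ge\sqrt K$, our $\beta$ therefore maximizes $F$. If $L<\sqrt K$, both our $\beta$ and the maximizer are $O(K^{-1/2})$, and $F=K+O(1)$ at both points. Finally, replacing $\kappa_0$ by $\varphi^{1/\theta}$ changes the supremum by $o(1)$, since the maximizers are bounded. This completes the proof of Theorem 1.2 a).

## 6. The Gaussian threshold: proof of Theorem 1.2 b) and c)

Let $\mathsf m$ be a median of $\mathsf T_n$. The bounds already proved give $\mathsf m\ge cK$.

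**Lemma 6.1.** *For $0\le s\le\mathsf m/2$, we have $\mathbb P(\mathsf T_n\le\mathsf m-s)\ge\frac14e^{-Cs}$.*

*Proof.* Use (2.1) with $\beta=0$ and $\kappa^\theta=4$. The expected number of trails from $0$ with $k$ links and weight at most $\mathsf m$ is at most $e^{\kappa\mathsf m}2^{-k}$. Hence, with probability at least $1/4$, the geodesic has weight at most $\mathsf m$ and at most $C\mathsf m$ links. Under $(s/\mathsf m)$-thinning, it survives with probability at least $e^{-Cs}$. Its new weight is at most $\mathsf m-s$. $\blacksquare$

**Completion of b).** Taking $s=1$ gives $\operatorname{Var}(\mathsf T_n)\ge c$. When $L/K^3$ exceeds a large constant, Lemmas 4.2 and 4.3 give $\operatorname{Var}(\mathsf T_n)\ge cL/K^3$. $\blacksquare$

**Proof of c).** The condition $\ell\ll n/(\log n)^3$ is equivalent to $L/K^3\to\infty$, as one sees by separating the cases $\ell\le\sqrt n$ and $\ell>\sqrt n$.

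Suppose first that $L/K^3\to\infty$. Fix an integer $q\ge1$, and use (4.4) with $u=\mathsf u_n$ and $u2^{-j}\in[qn_1,2qn_1)$. Then $2^j\to\infty$. By (4.5) and Lemma 4.2, the summands have variances at least $cq$ and fourth moments at most $Cq^4$. Lyapunov's theorem shows that their standardized sum converges to $\mathrm N(0,1)$.

By (4.4), the standardized sum and the standardized $Y(\mathsf u_n)$ are within $C/\sqrt q$ in $\mathcal W_2$. Letting $n\to\infty$ and then $q\to\infty$ proves the central limit theorem on the line. The variance diverges, so Lemma 4.3 transfers it to $T_n$.

Suppose instead that $L/K^3$ is bounded along a subsequence. Along it, $\operatorname{Var}(\mathsf T_n)$ and $|\mathbb E\mathsf T_n-\mathsf m|$ are bounded. By Lemma 6.1, there are $c',C'>0$ such that, for every $s>0$,
$$\liminf\ \mathbb P\Big(\overline{\mathsf T}_n\le-s\sqrt{\operatorname{Var}(\mathsf T_n)}\Big)\ge c'e^{-C's}$$
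along the subsequence. For large $s$, this is incompatible with a Gaussian limit. $\blacksquare$

## 7. Discussion and open problems

1. **The variance constant.** Theorem 1.2 determines the order of the variance, but not its leading constant. For $\ell\to\infty$ and $L\gg K^3$, the heuristics of [BDMM06] suggest
$$\operatorname{Var}(\mathsf T_n)\sim\frac{\pi^4\sigma^2}{3\theta\beta_{\mathsf c}(\mathsf v^\star)^2}\cdot\frac L{K^3}.$$
We do not prove this.

2. **Limit laws beyond the threshold.** When $L=O(K^3)$, our results show that $\overline{\mathsf T}_n$ is tight and that no subsequential limit is Gaussian. For $\ell\ll n$, the limits remain to be identified. When $L\asymp K^3$, we expect them to involve the Lévy process of [Mai16].

## Appendix A. Proofs of the Green function estimates

### A.1. Random walk estimates

All bounds are uniform in $\beta\in[0,\beta_\ell]$ and in large $\ell$. We often use the following fact: conditionally on a step of $\pm S$ crossing a given level, the overshoot has a uniformly exponential tail. This holds because $|\xi_1|\le1$ and $\mathbb P(\zeta_1>r+s\mid\zeta_1>r)\le Ce^{-s/2}$. Put $\mathcal L(\eta)=\mathbb Ee^{\eta S_1}$.

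**Lemma A.1.** *Let $p_k(x)=\mathbb P(X_k=x)$ and $q_k(s)=\mathbb P(|Z_k-s|\le1)$, for $k\ge1$ and $x\in\mathbb Z/\ell$.*

*(i) We have $\sum_kq_k(s)\le C$, and*
$$p_k(x)\le\frac{C\sqrt k}{\ell\,(k+(x-k\bar\xi)^2)},\qquad q_k(s)\le\frac{C\sqrt k}{k+(s-k\theta)^2}.$$

*(ii) Fix $C_1,\epsilon>0$. Let $k$ be large and $|x-k\bar\xi|+|s-k\theta|\le C_1\sqrt k$. With probability at least $c/(\ell k)$, we have $X_k=x$, $|Z_k-s|\le1$, and $|X_j-jx/k|+|Z_j-js/k|\le\epsilon\sqrt k$ for all $j\le k$.*

*Proof.* For $|r|\le\pi\ell$, the modulus $|\mathbb Ee^{ir\xi_1}|$ is at most $1-c\min\{r^2,1\}$. It is also at most $C/|r|$, by summing a geometric series. Fourier inversion gives a uniform local limit theorem for $X_k$, and $p_k\le C/(\ell\sqrt k)$. The corresponding facts for the independent gamma variable $Z_k$ are classical. For the displayed bounds, split the sum into two halves. Apply Chebyshev's inequality to a half that carries at least half of the deviation, and the uniform bound to the other. The bound on $\sum_kq_k$ is the usual renewal bound.

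For (ii), fix a small $\epsilon'>0$. By the invariance principle, with probability at least $c(\epsilon')$ the first $k-\lfloor\epsilon'k\rfloor$ steps stay within $\sqrt{\epsilon'k}$ of the straight line. The remaining steps then hit the target with probability at least $c/(\ell\epsilon'k)$, where $c$ does not depend on $\epsilon'$.

If they hit the target but leave the tube, then their first half or their reversed second half has a centered partial sum of size at least $c\epsilon\sqrt k$. Apply Kolmogorov's inequality to that half and (i) to the other. This bounds the probability by $C\epsilon'\epsilon^{-2}/(\ell\epsilon'k)$, which is at most half of the previous bound when $\epsilon'$ is small. $\blacksquare$

**Lemma A.2.** *(i) If $\mu=0$, $z\ge0$ and $V=\pm S$, then*
$$\mathbb P\big(V_j\ge-z-2\log(1+j)\text{ for all }j\le k\big)\le C(1+z)/\sqrt k.$$

*(ii) Let $D\ge1$ and $0\le z\le D$. Let $p$ be the probability that $z-S_j$ leaves $[0,D]$ upwards. Then $p\le C(1+z)(\mu+1/D)$. If $z\ge1$, then also $p\ge c\mu$.*

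*(iii) If $\tau=\min\{j:S_j>6\}$, then $\mathbb E\sum_{j<\tau}e^{S_j/8}\le C$.*

*Proof.* (i) We use an argument from [DSW18]. Let $\tau$ be the first time the inequality fails, and put $P_k=\mathbb P(\tau>k)$. The Harris inequality, optional stopping and the overshoot bound give
$$c\sqrt kP_k\le\mathbb E[(V_k)_+;\tau>k]\le C+z+2\,\mathbb E\log(1+\tau\wedge k)\le C+z+2\sum_{j<k}\frac{P_j}{1+j}.$$
Using $P_j\le1$ gives $P_k\le C(1+z+\log k)/\sqrt k$. Substituting this into the last sum proves (i).

(ii) We have $\mathcal L'(0)=-\mu$, and $c\le\mathcal L''\le C$ on $[0,1]$. For $\eta=c\mu$ with $c$ small, $e^{\eta S_j}$ is a supermartingale. Hence $p\ge1-e^{-\eta z}$.

For the upper bound, take $\eta=C(\mu+1/D)$ with $C$ large. We may assume $\eta\le1$. Then $1-e^{-\eta(z-S_j)}$ is a supermartingale, and optional stopping gives $\eta z\ge(1-e^{-\eta D})p-(e^{\eta\beta}-1)$.

(iii) We have $\mathcal L(1/8)-2\mathcal L(1/16)+1=\mathbb E(e^{S_1/16}-1)^2\ge c$. So $|\mathcal L(\eta)-1|\ge c$ for some $\eta\in\{1/16,1/8\}$. In the identity
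$$\mathbb Ee^{\eta S_{\tau\wedge k}}-1=(\mathcal L(\eta)-1)\,\mathbb E\sum_{j<\tau\wedge k}e^{\eta S_j},$$
the left side is bounded. Since $e^{S_j/8}\le Ce^{\eta S_j}$ for $j<\tau$, the claim follows. $\blacksquare$

**Lemma A.3.** *Let $\mu=0$ and $V=\pm S$. Let $J$ be a closed interval of length $D\in[K/2,2K]$, and put $\delta(y)=\operatorname{dist}(y,J^c)$.*

*(i) There are nonnegative functions $\psi^\pm$, vanishing outside $J$, such that for $y\in J$*
$$\mathbb E\psi^+(y+V_1)\le e^{-\frac{\pi^2\sigma^2}{2D^2}+\frac C{K^3}}\psi^+(y),\qquad\mathbb E\psi^-(y+V_1)\ge e^{-\frac{\pi^2\sigma^2}{2D^2}-\frac C{K^3}}\psi^-(y).$$
*On $J$ we have $\psi^+\asymp1+\delta$ and $\psi^-\le C(1+\delta)$. Where $\delta\ge2$, we have $\psi^-\ge c\delta$.*

*(ii) There is a deterministic $r\asymp K^2$ with the following property. If $\delta(y)\ge3$, then with probability at least $c\delta(y)/K$,*
$$y+V_j\in J\text{ and }X_j\ge\tfrac12\quad(1\le j\le r),\qquad\delta(y+V_r)\ge cK,\qquad\tfrac32K^2\le X_r\le\tfrac52K^2 .$$

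*Proof.* (i) Take $J=[0,D]$ and $D'=D+O(1)$. For small complex $\eta$,
$$\log\mathbb Ee^{\eta V_1}=\tfrac12\operatorname{Var}(S_1)\eta^2+O(|\eta|^3).$$
By the intermediate value theorem, this is real at $\eta=\rho+i\pi/D'$ for some real $\rho=O(K^{-2})$. Its value there is $-\pi^2\sigma^2/(2D^2)+O(K^{-3})$. Hence $\psi(y)=D'e^{\rho y}\sin(\pi y/D')$ is an exact eigenfunction of the unrestricted walk, with the corresponding eigenvalue.

At signed inward distance $z$ from either of the zeros $0$ and $D'$, we have
$$\psi=\pi z(1+O(1/K))+O(z^2e^{|\rho z|}/K).$$
For $\psi^+$, take $D'=D+2C_1$ and restrict $\psi(\cdot+C_1)$ to $J$. When $C_1$ is large, the overshoot bound shows that steps leaving $J$ contribute a nonnegative amount to the eigenfunction identity. This gives the first inequality.

For $\psi^-$, take $D'=D-2$ and restrict $\psi(\cdot-1)_+$ to $J$. Steps leaving $J$ contribute a nonpositive amount to the identity for $\psi(\cdot-1)$. Taking positive parts gives the second inequality.

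(ii) First let $\delta(y)\ge2$ and $r'=\lceil2K^2/\bar\xi\rceil$. Let $E$ be the event that $y+V$ stays in $J$ for $r'$ steps. By (i), $\mathbb E[\psi^-(y+V_{r'});E]\ge c\delta(y)$. By Lemma A.2(i), $\mathbb P(E)\le C\delta(y)/K$. Since $\psi^-\le C(1+\delta)\le CK$, it follows that
$$\mathbb P\big(E,\ \delta(y+V_{r'})\ge c'K\big)\ge c'\delta(y)/K$$
for some $c'>0$. For an integer $N_0$, the Markov property, Lemma A.2(i) and Hoeffding's inequality give
$$\mathbb P\Big(E,\ \min_{j\le r'}X_j<-N_0\Big)\le\frac CK\sum_{j\le r'/2}\mathbb E\big[\delta(y)+|V_j|;\,X_j<-N_0\big]+e^{-cK^2}\le\frac{Ce^{-cN_0}\delta(y)}K+e^{-cK^2}.$$
Fix $N_0$ large. Precede these $r'$ steps by $2N_0+2$ steps, each with $\xi\ge1/2$ and with a $V$-increment of size at most $1/(2N_0+2)$. This prefix has probability at least $c$. The condition on $X_r$ fails with probability at most $e^{-cK^2}$. $\blacksquare$

**Lemma A.4.** *Fix $C_1$. Suppose $1\le t\le C_1K^2$, $\mu\le K/t$ and $|A-K|\le K/10$. Let $G_1$ be the Green function of the constant strip $[0,A]$, with $\Lambda$ replaced by $1$. Then, for $y,y'\in[0,A]$,*
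$$G_1(u,y;v,y')\le\frac{CK^2}{\ell t^{5/2}}(1+A-y)^3(1+y')^3 .$$

*Proof.* Lemma A.1(i) gives $G_1\le C/\ell$. Since $t^{5/2}\le CK^5$, we may assume $A-y\le K/8$ and $y'\le K/8$.

Confinement for $k$ steps has probability at most $Ce^{-ck/K^2}$, so we may discard $k>K^4$. We may then discard trails with some $\zeta_j>K/30$. By the independence of $X$ and $Z$, their mass is at most $C\ell^{-1}K^8e^{-cK}$.

Stop the walk when its height first falls below $A-K/4$. Stop the reversed walk, started from $y'$, when its height first exceeds $K/4$. These two parts use disjoint steps. By Lemma A.2(ii) and the bound $\mu+1/K\le CK/t$, they contribute factors at most $C(1+A-y)K/t$ and $C(1+y')K/t$.

The middle part has a prescribed displacement $x$ and, up to $1$, a prescribed height drop $z\ge K/4$. Its mass is at most $\sum_kp_k(x)q_k(s)$, where $s=\beta x+z$. The terms with $k\ge t/8$ add up to at most $C/(\ell\sqrt t)$. For $k<t/8$,
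$$(s-k\theta)-\beta(x-k\bar\xi)=z-k\mu\ge K/8.$$
So either $p_k(x)\le C/(\ell K)$, or $|s-k\theta|\ge K/16$ and $p_k(x)q_k(s)\le C\ell^{-1}(s-k\theta)^{-2}$. Each kind of term has sum at most $C/(\ell K)\le C/(\ell\sqrt t)$. Multiplying the three factors proves the lemma. $\blacksquare$

### A.2. Proof of Proposition 2.1

By (2.6), irregular trails are negligible in all three statements. A regular trail between two points of the enlargement has at most $k_1=\lceil Cc_0K^3\rceil$ links, where $C$ does not depend on $c_0$. Write $\chi=\chi(u,y)$ and $\chi'=\chi(v,y')$.

**(i)** Suppose first that $v-u\le3K^2\ell$. Then $\Lambda^k\le C$ for regular trails. Put $r=\lfloor|u-v|/(3\ell)\rfloor$. If $r=0$, Lemma A.1(i) gives $G\le C/\ell$.

Otherwise each trail has at least $3r$ links. In $j$ steps, either barrier changes by at most $\frac32\log(1+j)$. By Lemma A.2(i), the first $r$ steps contribute a factor $C\chi/\sqrt r$, and the reversed last $r$ steps contribute $C\chi'/\sqrt r$. Given these steps, the middle part contributes
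$$\sum_{k\ge r}p_k(x)q_k(s)\le C/(\ell\sqrt r)$$
for some $x$ and $s$. The product is the required bound.

Now let $v-u>3K^2\ell$. Put $r=\lfloor K^2\rfloor$, and let $\tau>r$ be the first time the walk reaches $[v-K^2\ell,\infty)$. Take $\psi^+$ for the interval $[0,A]$. By Lemma A.2(i),
$$\mathbb E[\Lambda^r\psi^+(y_r);\text{ in the strip at times }1,\dots,r]\le C\chi.$$
By (2.5) and Lemma A.3(i), the process $\Lambda^je^{-Cj(1+M_+)/K^3}\psi^+(y_j)$, killed on leaving the strip, is a supermartingale. For small $c_0$, optional stopping gives
$$\mathbb E[\Lambda^\tau\psi^+(y_\tau);\ \tau\le k_1,\text{ in the strip at times }1,\dots,\tau]\le Ce^{M_+/10}\chi.$$
By the first case, the rest of the trail contributes at most $C\psi^+(y_\tau)\chi'/(\ell K^3)$. This proves (i).

**(ii)** If $|u-v|\ge K^2\ell$, this follows from (i). Otherwise $\Lambda^k\le C$ for regular trails, and Lemma A.4 applies with $t=K^2$.

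**(iii)** We build trails from five independent parts.

1. From $(u,y)$, use Lemma A.3(ii) in $[3\log K,A]$. This has probability at least $c\chi/K$.
2. Stay in $[3,A-3]$ until the walk first reaches $[v-7K^2\ell,\infty)$. Let $\tau$ be the duration of this part, and take $\psi^-$ for this interval. The killed process $\Lambda^je^{Cj(1+|M|)/K^3}\psi^-(y_j)$ is a submartingale, which starts from a value at least $cK$. Stop it at $\tau\wedge k_1$; the event $\tau>k_1$ is negligible by Hoeffding's inequality. For small $c_0$, the expectation of $\Lambda^\tau\psi^-(y_\tau)$ on survival is at least $ce^{-|M|/10}K$.
3. Use Lemma A.3(ii) in $[0,A]$. This has probability at least $c\psi^-(y_\tau)/K$.
4. Backwards from $(v,y')$, use Lemma A.3(ii) for $-S$ in $[1,\overline y(v)-1]$. This has probability at least $c\chi'/K$.
5. Join the free ends of parts 3 and 4. They are at displacement of order $K^2$, and both heights lie in $[cK,A-cK]$. Lemma A.1(ii) applies to at least $cK$ values of $k\asymp K^2$. So this part has mass at least $c/(\ell K)$.

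The decomposition of a resulting trail is unique. If the trail is regular, parts 2, 3 and 5 stay at distance at least $K^2\ell$ from both windows. It is then confined, and its interior vertices lie in $[u+\ell/2,v-\ell/2]$. The total mass is at least $ce^{-|M|/10}\chi\chi'/(\ell K^3)$. We now fix $c_0$ small enough for part 2 and for (i).

It remains to impose goodness. Cut a trail at an interior vertex, and apply (i) to both sides. The integral of the left side of (2.4) against the mass is at most
$$4G(u,y;v,y')+\frac{C\chi\chi'}{\ell^2}\sum_wh(u-w)h(w-v)\le\frac{C\chi\chi'}{\ell K^3}.$$
Here we used (2.7), and the fact that $\chi(w,\cdot)^2(e^{-d^-/4}+e^{-d^+/4})$ has a bounded sum over the integer heights in the strip. By Markov's inequality, (2.4) with $B=Ce^{|M|/10}$ removes at most half of the mass.

Finally, cut a trail at two visits to the same vertex. There are at most $\ell K^C$ choices for the vertex and the two integer heights, and each of the three parts has mass at most $K^C/\ell$. So self-intersecting trails have mass at most $K^C/\ell^2$, which is negligible. $\blacksquare$

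### A.3. Proof of Proposition 2.2

Part (i) is Lemma A.4.

For (ii), let $D=K/20$, and let $\tau$ be the exit time of $4-S_j$ from $[0,D]$. By Lemma A.2(ii), the exit is upwards with probability $p\ge cK/t$. Wald's identity and the overshoot bound give $\mu\mathbb E\tau\le2Dp$, that is, $\mathbb E\tau\le tp/10$. Apply Markov's inequality to $\tau$, Doob's inequality to the stopped centered sums, and the overshoot bound at time $\tau$. With probability at least $p/2$,
$$4-S_\tau\in(D,2D],\qquad\tau\le t/3,\qquad\max_{j\le\tau}\big(|X_j-j\bar\xi|+|Z_j-j\theta|\big)\le C\sqrt t .$$

Use one such stopped walk at the start of the trail, and an independent reversed one, of length $\tau'$, at its end. The whole trail must have displacement $x=(v-u)/\ell$, and its $Z$-value must be within $1$ of $\beta x+A-10$. By (2.9), these two numbers are within $C\sqrt t$ of $t\bar\xi$ and $t\theta$.

Hence Lemma A.1(ii) applies to the middle part for every integer $k\in t-\tau-\tau'+[0,\sqrt t]$. Since $t\le CK^2$, a small $\epsilon$ keeps this part in the strip. The resulting trails stay within $C(L+\sqrt K)\ell$ of $u$, and their mass is at least
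$$c\,(K/t)^2(\ell\sqrt t)^{-1}=c\varrho.$$

Cut a trail at step $j$ and apply (i) to the remainder. By Lemma A.2(iii), the integral of $\sum_je^{-d_j^+/4}$ against the mass is at most $C\varrho$. Reversal gives the same bound for $\sum_je^{-d_j^-/4}$. So (2.4) with a large constant $B$ removes at most half of the mass.

Within the allowed range, each vertex of the cycle has at most $C\sqrt K$ lifts. Cutting at the offending visits, as in Section A.2, shows that trails whose projections repeat a vertex or visit $0$ or $\mathsf u_n$ have mass at most $K^C/\ell^2=o(\varrho)$. $\blacksquare$
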